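\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=3cm, left=3.5cm, right=3.5cm]{geometry}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\minhom}{Min-Cost-Hom}
\newcommand{\Zivny}{{\v{Z}}ivn{\'{y}}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\feas}{Feas}
\DeclareMathOperator{\pol}{Pol}

\title{A Short Proof of the Classification of the Minimum Cost Homomorphism
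Problem on Three-Element Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The (extended) \emph{minimum cost homomorphism problem} (\minhom) asks for a
cheapest solution to a constraint satisfaction problem whose relations and
unary cost functions come from a fixed language. Uppman~[STACS'14] classified
the languages on three elements: a core is either NP-hard or covered by one of
two tractability theorems.

In this paper we give a short proof of this classification. Hardness is
derived from two obstructions on two-element factors, and in their absence the
polymorphisms needed for tractability are constructed directly. We also treat a
degenerate family of languages that the original argument passes over. For
these languages the second tractability theorem may have to be applied after
adding one unary relation. We prove that this suffices and that it cannot be
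avoided.
\end{abstract}

\section{Introduction}
In the \emph{constraint satisfaction problem} (CSP) one looks for values for a
set of variables that satisfy a given list of constraints. Its complexity
depends on the set $\Gamma$ of relations that the constraints may use. The
problem CSP$(\Gamma)$ is always in P or NP-complete, as was shown for
three-element domains by Bulatov~\cite{bulatov3} and for all finite domains by
Bulatov~\cite{bulatov17} and Zhuk~\cite{zhuk}.

This paper concerns an optimisation variant, the \emph{(extended) minimum cost
homomorphism problem} (\minhom), in which the variables also incur costs drawn
from a fixed set $\Delta$ of unary functions. The variant with arbitrary unary
costs originates in~\cite{gutin} and was classified by Takhanov~\cite{tak1},
who went on to introduce the extended problem~\cite{tak2}. Uppman~\cite{upp13}
settled the languages that contain all unary relations, and the three-element
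languages with a single injective cost function.

\minhom\ is a special case of the \emph{valued} CSP. Finite-valued languages
were classified on three elements by Huber, Krokhin and Powell~\cite{hkp} and
on all finite domains by Thapper and \Zivny~\cite{tz16}. A dichotomy for all
valued languages follows from the CSP dichotomy together with~\cite{ko,kkr}.
That result gives an abstract criterion for tractability. On three elements
Uppman~\cite{upp14} gave a more explicit answer, in terms of two concrete
tractable classes. We give a new proof of his theorem.

\begin{theorem}\label{r:main}
Let $(\Gamma,\Delta)$ be a finite core language on a three-element set $D$, and
let $\Gamma^+$ consist of $\Gamma$, the singletons $\{d\}$ for $d\in D$, and
the sets $\{x:\nu(x)<\infty\}$ for $\nu\in\Delta$. Then at least one of the
following holds.
\begin{itemize}
\item \minhom$(\Gamma^+,\Delta)$ is in PO by Theorem~\ref{r:semilattice}.
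\item \minhom$(\Gamma^+,\Delta)$ is in PO by Theorem~\ref{r:gwtp}.
\item \minhom$(\Gamma,\Delta)$ is NP-hard.
\end{itemize}
More precisely, in the first two cases the hypothesis of the named theorem
holds for $(\Gamma^+,\Delta)$ itself, with one proviso. If $(\Gamma^+,\Delta)$
is exceptional (Definition~\ref{def:types}), then the hypothesis of
Theorem~\ref{r:gwtp} may instead hold for $(\Gamma^+\cup\{B\},\Delta)$, where
$B$ is a two-element subset of $D$.
\end{theorem}

The statement in~\cite[Theorem~1]{upp14} does not specify the language to which
Theorem~\ref{r:gwtp} is applied. Adding unary relations is explicitly allowed
in the earlier classification~\cite{upp13}, and it has to be allowed here too:
Example~\ref{ex:counter} shows that otherwise the theorem is false, unless
P${}={}$NP.

The only other proof that we know of is the one in~\cite{upp14}. It relies on
the classification of conservative languages~\cite{upp13,tak1}, on set
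functions and on normal forms for fractional polymorphisms, and it proceeds
through many cases and a table of term operations. We need none of these.
Apart from the two tractability theorems named in the statement, we use Farkas'
lemma, the NP-hardness of vertex cover and of not-all-equal satisfiability, and
Bulatov's theorem for three-element CSPs. The last of these is also used
in~\cite{upp14}; the dichotomy it gives is the case $\Delta=\emptyset$ of
Theorem~\ref{r:main}.

Our method is to work in a single clone, the \emph{support
clone}~\cite{fz,ko,tz17}, whose invariant relations are closed under
minimising costs. One lemma handles all two-element factors of this clone at
once. What remains is the situation in which a two-element set is not invariant
and the costs pull towards both of its elements. There we use the fact that, on
three elements, an operation with an absorbing element almost always yields a
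semilattice. Several of the general tools are known, and we credit them where
they appear, but we prove them all.

Section~\ref{s:prelim} fixes terminology and Section~\ref{s:tractable} recalls
the tractable classes. Section~\ref{s:tools} contains tools that work on every
finite domain, and Section~\ref{s:core} deals with cores and hardness.
Theorem~\ref{r:main} is proved in Section~\ref{s:three}, with the longer
arguments collected in Appendix~\ref{s:proofs}. Numbered references
to~\cite{upp14} are to the arXiv version of August 2013.

\section{Preliminaries}\label{s:prelim}
A \emph{language} $(\Gamma,\Delta)$ on a finite set $D$ consists of finitely
many relations on $D$ and finitely many functions
$D\to\Q_{\ge0}\cup\{\infty\}$. An instance $I$ of \minhom$(\Gamma,\Delta)$ has
a set $V$ of variables, constraints $(s,R)$ with $R\in\Gamma$ and $s$ a tuple
of variables, and weights $w:V\times\Delta\to\Q_{\ge0}$. The \emph{measure} of
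an assignment $\phi:V\to D$ is
\[
\val_I(\phi)=\sum_{v\in V}\sum_{\nu\in\Delta}w(v,\nu)\,\nu(\phi(v)),
\qquad\text{where } 0\cdot\infty=0 .
\]
A \emph{solution} is an assignment of finite measure with $\phi(s)\in R$ for
every constraint $(s,R)$. The task is to find a solution of least measure.

We write $\dom\nu=\{x:\nu(x)<\infty\}$ and
$\feas(\Delta)=\{\dom\nu:\nu\in\Delta\}$. In~\cite{upp14} a solution may have
infinite measure. Over $\Gamma^+$ the difference disappears once the constraint
$(v,\dom\nu)$ is added whenever $w(v,\nu)>0$.

\subsection{Notation}
A \emph{pair} is a two-element subset of $D$. The \emph{row} $R(x)$ of a binary
relation $R$ is $\{y:(x,y)\in R\}$. Projections are denoted by $\pr_i$, and the
set of $k$-ary members of a set $\mathcal K$ of operations by
$\mathcal K^{(k)}$. An operation is \emph{conservative} if it always returns
one of its arguments. A ternary operation $m$ is \emph{arithmetical} on a set
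if $m(x,y,y)=m(x,y,x)=m(y,y,x)=x$ for all $x,y$ in that set. A set $B$ is
\emph{absorbing} for a binary operation $g$ if $g(x,y)\in B$ whenever $x\in B$
or $y\in B$. An idempotent binary operation on a two-element set is either a
projection or one of the two semilattice operations.

\subsection{Polymorphisms}
The operations that preserve all relations in $\Gamma$ form the clone
$\pol(\Gamma)$ of \emph{polymorphisms}. A $k$-ary \emph{fractional
polymorphism} of $(\Gamma,\Delta)$ is a rational probability distribution
$\omega$ on $\pol(\Gamma)^{(k)}$ such that
\begin{equation}\label{e:fpol}
\sum_f\omega(f)\,\rho(f(z))\le\frac1k\sum_{i=1}^k\rho(z_i)
\end{equation}
for all $\rho\in\Delta$ and $z\in D^k$. The uniform distribution on the
projections is an example. We let $\C$ denote the set of operations that have
positive probability in some fractional polymorphism, and we call a relation
\emph{closed} if $\C$ preserves it. Summing~\eqref{e:fpol} over the terms of
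the measure shows that, for solutions $\phi_1,\dots,\phi_k$ of an instance $I$,
\begin{equation}\label{e:avg}
\sum_f\omega(f)\val_I(f(\phi_1,\dots,\phi_k))
\le\frac1k\sum_{i=1}^k\val_I(\phi_i).
\end{equation}
In particular, $\C$ maps optimal solutions to optimal solutions.

\subsection{Reductions}
A relation is \emph{wpp-definable} if it is the set of tuples
$(\phi(v_1),\dots,\phi(v_n))$, where $v_1,\dots,v_n$ are variables of some
instance and $\phi$ ranges over its optimal solutions. A function $\rho$ on $D$
is \emph{expressible} if, for some instance and variable $v$, each $\rho(x)$ is
the least measure of a solution with $\phi(v)=x$ (or $\infty$ if there is
none). Both notions give polynomial-time reductions, see
Proposition~\ref{r:red}.

By a \emph{cost} we mean an expressible function plus a rational constant. Sums
and positive rational multiples of costs are costs. By~\eqref{e:avg}, every
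cost $\rho$ satisfies~\eqref{e:fpol}, and hence $\dom\rho$ is closed. A cost is
\emph{finite} if $\dom\rho=D$.

\section{Tractable languages}\label{s:tractable}
We recall the two results named in Theorem~\ref{r:main}. Our task will be to
verify their hypotheses. The first is a consequence of work by Thapper and
\Zivny~\cite{tz12}, see~\cite[Theorem~5]{upp14}.

\begin{theorem}\label{r:semilattice}
If $\C$ contains a semilattice operation, then \minhom$(\Gamma,\Delta)$ is in
PO.
\end{theorem}

The second is~\cite[Theorem~14]{upp14}, which builds on~\cite{tak1,tak2}. It
uses the following notion~\cite[Definition~12]{upp14}.

\begin{definition}
Let $x\in S\subseteq D$. The set $S$ is \emph{shrinkable} to $S\setminus\{x\}$
if finitely many of the inequalities~\eqref{e:fpol}, for fractional
polymorphisms $\omega$ and tuples $z$ over $S$, imply an inequality
\[
\sum_{d\in S\setminus\{x\}}t_d\,\rho(d)\le\rho(x),
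\qquad t_d\ge0,\quad \sum_d t_d=1,
\]
for the expressible functions $\rho$ that are finite on $S$. These fractional
polymorphisms and tuples form a \emph{certificate}. The notion is extended to
smaller subsets by transitivity.
\end{definition}

\begin{theorem}\label{r:gwtp}
Suppose that $\Gamma=\Gamma^+$ and that CSP$(\Gamma)$ is in P. Suppose also
that there are a family $\mathcal F$ of wpp-definable subsets of $D$, a set
$\mathcal A$ of pairs, binary $f_1,f_2\in\pol(\Gamma)$ and a ternary
$m\in\pol(\Gamma)$ with the following properties.
\begin{enumerate}
\item Let $B$ be a pair contained in a member of $\mathcal F$. If
$B\in\mathcal A$, then $f_1$ and $f_2$ are the two semilattice operations on
$B$. Otherwise they are projections on $B$ and $m$ is arithmetical on $B$.
\item Every wpp-definable subset of $D$ outside $\mathcal F$ is shrinkable to a
member of $\mathcal F$.
\item The operation $m$ is idempotent on the members of $\mathcal F$ and
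conservative on those that are not in $\mathcal A$.
\end{enumerate}
Then \minhom$(\Gamma,\Delta)$ is in PO.
\end{theorem}

If $m$ is conservative on $D$ and every pair behaves as in the first property,
then we can let $\mathcal F$ consist of all wpp-definable subsets, and no
shrinking is needed.

\begin{example}\label{ex:counter}
Let $D=\{a,b,c\}$ and $P=\{a,c\}$, and let $\chi(b)=1$ and
$\chi(a)=\chi(c)=0$. Let $\Delta=\{\chi,1-\chi\}$, and let $\Gamma$ consist of
the singletons and the relation $x+y+z=0$ on $P\cong\mathbb Z_2$. This language
is a core, and Gaussian elimination solves its instances.

A constrained variable is confined to $P$ or to $\{b\}$, and the set of optimal
values of any other variable is $P$, $\{b\}$ or $D$. So $D$ is the only
wpp-definable set that meets both $P$ and $\{b\}$. Shrinking changes neither
the minimum of $\chi$ nor that of $1-\chi$, so Theorem~\ref{r:gwtp} would need
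$D\in\mathcal F$. But every polymorphism is affine on $P$, and is therefore
neither a semilattice operation nor arithmetical there. Thus neither theorem
applies to $(\Gamma^+,\Delta)$ itself.
\end{example}

Languages like this one escape the argument in~\cite[Section~A.8]{upp14}. There
two inequalities are combined to shrink $D$ to a single element, which fails if
that element has coefficient zero in both.

\section{Tools}\label{s:tools}
In this section we assume that $\feas(\Delta)\subseteq\Gamma$. The first two
propositions are applications of Farkas' lemma, and are proved in
Section~\ref{s:r:duality}. They are variants
of~\cite[Propositions~19 and~18]{upp14}; for the first see
also~\cite{fz,ko,tz17}.

\begin{proposition}\label{r:clone}
For every $k$ there is an instance with variable set $D^k$ whose optimal
solutions are exactly the members of $\C^{(k)}$. The set $\C$ is a clone, and a
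non-empty relation is wpp-definable if and only if it is closed.
\end{proposition}

\begin{proposition}\label{r:shrink}
Let $S=\{s_1,\dots,s_k\}$ have $k\ge2$ elements. Suppose that no cost that is
finite on $S$ has $s_1$ as its only minimiser over $S$. Then there is a
distribution $\sigma$ on polymorphisms $f$ with
$f(s_1,\dots,s_k)\in S\setminus\{s_1\}$ such that the average of $\sigma$ and
the point masses at $\pr_2,\dots,\pr_k$ is a fractional polymorphism. In
particular, $S$ is shrinkable to $S\setminus\{s_1\}$.
\end{proposition}

From now until the end of the section let $\Gamma=\Gamma^+$, so that $\C$ is
idempotent. Intersections, products, projections, compositions and rows of
closed relations are closed. The closed relation generated by tuples
$r_1,\dots,r_k$ is $\{f(r_1,\dots,r_k):f\in\C^{(k)}\}$. We will constantly use
the following consequence of~\eqref{e:fpol}.
\begin{quote}
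If $R$ is closed and $\rho_1(x_1)+\dots+\rho_n(x_n)$ is a sum of costs that is
finite on $R$, then the set of its minimisers over $R$ is closed.
\end{quote}

The next lemma is a many-sorted form of the binary case of Barto and Kazda's
description of absorption~\cite{bk}.

\begin{lemma}\label{r:absorb}
Let $B_i\subseteq A_i$, for $1\le i\le n$, be non-empty closed sets. Either
some $g\in\C^{(2)}$ maps $(A_i\times B_i)\cup(B_i\times A_i)$ into $B_i$ for
every $i$, or some closed $S\subseteq A_i\times A_j$ meets $B_i\times A_j$ and
$A_i\times B_j$ but not $B_i\times B_j$.
\end{lemma}
\begin{proof}
We ask for finitely many conditions of the form $g(z)\in B_i$, each of which is
satisfied by a projection. If no $g\in\C^{(2)}$ satisfies them all, take a
minimal unsatisfiable set of conditions and two of its members,
$g(z)\in B_i$ and $g(z')\in B_j$. Let $S$ consist of the tuples $(g(z),g(z'))$,
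where $g\in\C^{(2)}$ satisfies the other members of that set.
\end{proof}

A \emph{factor} of a clone is a partition of a subset of $D$ into two classes
whose equivalence relation the clone preserves. The clone acts on the two
classes, which we label $0$ and $1$ as convenient. The factor is \emph{trivial}
if every operation acts as a projection. Unless another clone is named we mean
factors of $\C$, and we regard a closed pair as a factor with one-element
classes. A relation between factors is \emph{closed} if the action of $\C$
preserves it, that is, if its preimage over $D$ is closed.

\begin{definition}
A factor is \emph{free} if, for each of its classes, some cost is finite and
constant on both classes and is smaller on that class. It is a \emph{swap
factor} (or \emph{swap pair}) if $\{01,10\}$ is closed, that is, if every
member of $\C^{(2)}$ acts on it as a projection. A language is \emph{tame} if
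no factor is trivial and $\{01,10,11\}$ is not closed on any free factor, under
either labelling.
\end{definition}

The following lemma takes the place of the classification of conservative
languages. It is modelled on Takhanov's Theorems~5.3 and~5.4 in~\cite{tak1};
for another short approach to conservative languages see~\cite{tz17}. The proof
is in Section~\ref{s:r:factors}.

\begin{lemma}\label{r:factors}
In a tame language there are $f_1,f_2\in\C^{(2)}$ and $m\in\C^{(3)}$ with the
following properties. On every free swap factor, $f_1$ and $f_2$ are
projections and $m$ is arithmetical. On every other free factor, $f_1$ and
$f_2$ are the two semilattice operations.
\end{lemma}

Finally we state Bulatov's theorem~\cite{bulatov3} in the form that we need.

\begin{theorem}\label{r:bulatov}
Let $\Gamma$ be a finite set of relations on a three-element set that contains
all singletons. If $\pol(\Gamma)$ has no trivial factor, then CSP$(\Gamma)$ is
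in P.
\end{theorem}

\section{Cores}\label{s:core}
A language is a \emph{core} if every unary member of $\C$ is injective. The
following reduction is standard, see~\cite{bjk,hkp,ko}
and~\cite[Theorem~4 and Proposition~33]{upp14}.

\begin{proposition}\label{r:red}
Let $(\Gamma,\Delta)$ be a core. Let $(\Gamma',\Delta')$ be a language whose
relations are wpp-definable, and whose functions are expressible, in
$(\Gamma^+,\Delta)$. Then \minhom$(\Gamma',\Delta')$ reduces in polynomial time
to \minhom$(\Gamma,\Delta)$.
\end{proposition}
\begin{proof}
For instances $I$ and $J$, which may share variables, let $I\rhd J$ have the
constraints of both and the measure $M\val_I+\val_J$. We can compute an $M$ of
polynomial bit size for which the optimal solutions are the common solutions
that minimise first $\val_I$ and then $\val_J$. We make three reductions. In
each we may assume that the given instance has a solution, since the final
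answer can be checked.

First we pass from $(\Gamma',\Delta')$ to $(\Gamma^+,\Delta)$. Let $I$ contain
a copy of the defining instance for each constraint, and let $J$ contain a
weighted copy of the expressing instance for each term of the measure, all
attached at the original variables. All copies in $I$ can be optimal in one
common solution. So an optimal solution of $I\rhd J$ restricts to an optimal
solution of the given instance.

Next we remove the singletons. Adding $\feas(\Delta)$ to $\Gamma$ does not
change the fractional polymorphisms. So Proposition~\ref{r:clone} gives an
instance $I$ over $\Gamma\cup\feas(\Delta)$, with variable set $D$, whose
optimal solutions form a group $G$ of permutations. Obtain $J$ from the given
instance by deleting each constraint $(v,\{d\})$ and identifying $v$ with the
variable $d$. Some common solution is the identity on $D$, so an optimal
solution $\phi$ of $I\rhd J$ restricts on $D$ to some $\pi\in G$. Members of
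$G$ preserve optimality, so $\pi^{-1}\circ\phi$ is optimal as well. It is the
identity on $D$, and hence it solves the given instance optimally.

Lastly, obtain $I$ by deleting the constraints $(v,\dom\nu)$, let $J$ have a
term $\nu(\phi(v))$ for each of them, and solve $I\rhd J$.
\end{proof}

\begin{corollary}\label{r:hard}
If $(\Gamma,\Delta)$ is a core and $(\Gamma^+,\Delta)$ is not tame, then
\minhom$(\Gamma,\Delta)$ is NP-hard.
\end{corollary}
\begin{proof}
On a trivial factor the relation $\{0,1\}^3\setminus\{000,111\}$ is closed, and
its preimage encodes not-all-equal satisfiability. If $\{01,10,11\}$ is closed
on a free factor, then its preimage and a cost that prefers the class $0$
encode minimum vertex cover. Apply Propositions~\ref{r:clone} and~\ref{r:red}.
\end{proof}

\section{Proof of Theorem~\ref{r:main}}\label{s:three}
We use the following abbreviations.
\begin{description}
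\item[A1:] $(\Gamma,\Delta)$ is a tame language on three elements and
$\Gamma=\Gamma^+$.
\item[G1:] $(\Gamma,\Delta)$ satisfies the hypothesis of Theorem~\ref{r:gwtp}.
\item[G2:] $(\Gamma,\Delta)$ satisfies the hypothesis of
Theorem~\ref{r:semilattice}.
\end{description}
Under A1 the problem CSP$(\Gamma)$ is in P by Theorem~\ref{r:bulatov}, because
a trivial factor of $\pol(\Gamma)$ would be one of $\C$. So for G1 we only have
to check the three numbered properties. When the elements are named $a,b,c$, we
put $P=\{a,c\}$ and $Q=\{c,b\}$, and we let $\chi$ be the indicator function of
$\{b\}$.

\begin{definition}\label{def:types}
A language on three elements is \emph{ordered} if they can be named so that
$\{a,b\}$ is not closed and there are finite costs $\nu,\nu'$ with
\[
\nu(a)<\nu(c)<\nu(b)\qquad\text{and}\qquad\nu'(b)<\nu'(c)<\nu'(a).
\]
It is \emph{exceptional} if they can be named so that neither $\{a,b\}$ nor
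$\{c,b\}$ is closed, $\chi$ and $1-\chi$ are costs, and $\rho(a)=\rho(c)$ for
every finite cost $\rho$.
\end{definition}

\begin{lemma}\label{r:types}
Assume A1. Then G1 holds, or the language is ordered or exceptional.
\end{lemma}
\begin{proof}
Take $f_1,f_2,m$ from Lemma~\ref{r:factors}, and let $\mathcal A$ consist of
the free pairs that are not swap pairs. By Proposition~\ref{r:shrink}, a closed
pair that is not free is shrinkable to a singleton. So if $D$ is shrinkable to
a closed proper subset, then G1 holds with $\mathcal F$ consisting of the free
pairs and the wpp-definable sets of size at most one. Assume that $D$ is not
shrinkable to such a subset.

Call an element \emph{essential} if it is the only minimiser of some finite
cost. If all elements are essential and all pairs are closed, then all pairs
are free and $m$ is conservative, so G1 holds. Otherwise we find a pair
$\{a,b\}$ that is not closed, and finite costs $\nu,\nu'$ that after scaling
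and shifting take the values $(0,1,s)$ and $(1,0,s')$ on $(a,b,c)$.
\begin{itemize}
\item If all elements are essential, take any pair $\{a,b\}$ that is not closed
and costs showing that $a$ and $b$ are essential. Here $s,s'>0$.
\item If some element $c$ is not essential, then $D$ is shrinkable to
$\{a,b\}$. This pair is therefore neither closed nor shrinkable.
Proposition~\ref{r:shrink} gives $\nu$ and $\nu'$, which are finite at $c$
because their domains are closed. Since $c$ is not the only minimiser of $\nu$,
$\nu'$ or $\nu+\nu'$, we have $s,s'\ge0$ and $s+s'\ge1$.
\end{itemize}
In both cases $s+s'\le1$, since $\{a,b\}$ is not the set of minimisers of
$\nu+\nu'$. So if $s,s'>0$, the language is ordered.

Otherwise we are in the second case, and by symmetry $\nu=\chi$ and
$\nu'=1-\chi$. Let $\rho$ be a finite cost. Using $\chi$, $1-\chi$ and
constants we can change $\rho(b)$ at will while keeping $\rho(a)$ and
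$\rho(c)$. Making $\rho(b)$ large shows that $\rho(c)\ge\rho(a)$, as $c$ is not
essential. Making $\rho(b)=\rho(a)$ shows that $\rho(c)\le\rho(a)$, as
$\{a,b\}$ is not closed. Hence $a$ is not essential either. So $D$ is
shrinkable to $\{c,b\}$, which is therefore not closed, and the language is
exceptional.
\end{proof}

The next two lemmas turn absorbing sets into tractability.

\begin{lemma}\label{r:getsl}
Assume A1. If $\{d\}$ is absorbing for some $g\in\C^{(2)}$, then G2 holds or
$D\setminus\{d\}$ is a swap pair.
\end{lemma}
\begin{proof}
Write $g$ as a product and let $D\setminus\{d\}=\{p,q\}$. If this pair is not
closed, take $h\in\C^{(2)}$ with $h(p,q)=d$. Then
$(x\cdot y)\cdot(h(x,y)\cdot h(y,x))$ equals $d$ whenever $x\ne y$, so it is a
semilattice operation. If the pair is closed but is not a swap pair, take
$h\in\C^{(2)}$ that is commutative on it. Then $h(x\cdot y,y\cdot x)$ is
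commutative on $\{p,q\}$ and has $\{d\}$ as an absorbing set, so it is the
semilattice operation of a chain.
\end{proof}

\begin{lemma}\label{r:getpair}
Assume A1, and let $P$ be a free swap pair. If $\{b\}$ is absorbing for some
$g\in\C^{(2)}$ and $P$ is absorbing for some $h\in\C^{(2)}$, then G1 holds.
\end{lemma}
\begin{proof}
We may assume that $g$ and $h$ equal $\pr_1$ on $P$. After replacing $h$ by
$h(x,h(x,y))$ we have $h(x,b)=x$ for $x\in P$, and the map
$\alpha=h(b,\cdot):P\to P$ satisfies $\alpha^2=\alpha$. By
Lemma~\ref{r:factors} some $m\in\C$ is arithmetical on $P$. Put
\begin{align*}
h'(x,y)&=m\bigl(h(x,y),\;h(g(x,y),h(x,y)),\;h(y,x)\bigr),\\
m'(x,y,z)&=g(g(g(m(x,y,z),x),y),z).
\end{align*}
For $x\in P$ we get $h'(x,b)=m(x,\alpha x,\alpha x)=x$ and
$h'(b,x)=m(\alpha x,\alpha x,x)=x$. So $g$ and $h'$ are the two semilattice
operations on both $\{a,b\}$ and $\{c,b\}$, and they are projections on $P$.
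The operation $m'$ equals $m$ on $P^3$ and $b$ elsewhere, so it is
conservative, and it is arithmetical on $P$.
\end{proof}

The two kinds of language are handled by the following lemmas, which are proved
in Sections~\ref{s:r:ordered} and~\ref{s:r:exceptional}.

\begin{lemma}\label{r:ordered}
Assume A1. If the language is ordered, then G1 or G2 holds.
\end{lemma}

\begin{lemma}\label{r:exceptional}
Assume A1. If the language is exceptional, then G1 or G2 holds, or
$(\Gamma\cup\{\{e,b\}\},\Delta)$ is tame for some $e\in P$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{r:main}]
By Corollary~\ref{r:hard} we may assume that $(\Gamma^+,\Delta)$ is tame. By
Lemmas~\ref{r:types}, \ref{r:ordered} and~\ref{r:exceptional}, either it
satisfies G1 or G2, or it is exceptional and $(\Gamma^+\cup\{B\},\Delta)$ is
tame for some $B=\{e,b\}$ with $e\in P$. In the larger language both $B$ and
$P$, the set of minimisers of $\chi$, are closed. So the larger language is not
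exceptional, and it satisfies G1 or G2 by Lemmas~\ref{r:types}
and~\ref{r:ordered}. If it satisfies G2, then so does $(\Gamma^+,\Delta)$. If
it satisfies G1, then Theorem~\ref{r:gwtp} solves all its instances, and these
include the instances over $(\Gamma^+,\Delta)$.
\end{proof}

\appendix
\section{Proofs}\label{s:proofs}

\subsection{Proof of Propositions~\ref{r:clone} and~\ref{r:shrink}}
\label{s:r:duality}
We use Farkas' lemma~\cite{schrijver} in the following form. For a rational
matrix $A$ and vector $\gamma$, either $Au\le0$ and $\gamma^Tu>0$ for some
rational $u\ge0$, or $A^Ty\ge\gamma$ for some rational $y\ge0$.

Fix $k$. Our matrices will have a row for each $(\nu,z)$ with $\nu\in\Delta$
and $z\in(\dom\nu)^k$. For a vector $y\ge0$ indexed in the same way, let $I_y$
be the instance with variable set $D^k$, weights $w(z,\nu)=y_{\nu,z}$ (zero for
the other $z$), and constraints stating that an assignment $D^k\to D$ preserves
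each relation in $\Gamma$. This is the indicator problem of~\cite{jcg} with
weights. Since $\feas(\Delta)\subseteq\Gamma$, its solutions are exactly the
$k$-ary polymorphisms. Write $\val_y$ for its measure.

For Proposition~\ref{r:clone}, let $A$ have a column for each $k$-ary
polymorphism $f$, with entries $\nu(f(z))-\frac1k\sum_i\nu(z_i)$. Let
$\gamma_f$ be $0$ if $f\in\C$ and $1$ otherwise. A vector $u$ as in the first
alternative would, after scaling, be a fractional polymorphism with support not
contained in $\C$. So for some $y$ we have
$\val_y(f)\ge\frac1k\sum_i\val_y(\pr_i)+\gamma_f$ for all $f$. It follows that
all projections are optimal for $I_y$ and that all optimal solutions lie in
$\C^{(k)}$. Conversely, each $f=f(\pr_1,\dots,\pr_k)$ in $\C^{(k)}$ is optimal
by~\eqref{e:avg}.

Since $\C$ preserves optimal solutions, it is thus closed under composition,
and every wpp-definable relation is closed. A closed relation
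$\{r_1,\dots,r_k\}$ equals $\{f(r_1,\dots,r_k):f\in\C^{(k)}\}$, so it is
wpp-defined by $I_y$.

For Proposition~\ref{r:shrink}, put $s=(s_1,\dots,s_k)$. Let $A$ have a column
for each polymorphism $f$ with $f(s)\in S\setminus\{s_1\}$, with entries
$\nu(f(z))-\nu(z_1)$, and let $\gamma$ be the all-ones vector. In the second
alternative $\val_y(f)>\val_y(\pr_1)$ for all these $f$. The function $\rho$
that $I_y$ expresses at the variable $s$ then satisfies
\[
\rho(s_1)\le\val_y(\pr_1)<\rho(s_i)\le\val_y(\pr_i)<\infty\qquad(i\ge2),
\]
contrary to the hypothesis. So the first alternative holds, and scaling $u$
gives the distribution $\sigma$. For the resulting fractional polymorphism and
$z=s$, inequality~\eqref{e:fpol} simplifies to
$\sum_f\sigma(f)\rho(f(s))\le\rho(s_1)$. This is the required certificate. \qed

\subsection{Proof of Lemma~\ref{r:factors}}\label{s:r:factors}
All factors in this proof are free, so we may both minimise and maximise sums
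of labels. Call a closed bijection between two factors a \emph{link}. Inverses
and compositions of links are links. By optimising $x+y$ we see:
\begin{itemize}
\item[$(*)$] If a closed binary relation contains $01$ and $10$ but is not
full, then $\{01,10\}$ is a link between the same two factors.
\end{itemize}

\paragraph{The binary operations.}
Consider the factors that are not swap factors. Between two of them there is at
most one link. So by labelling one factor in each class of linked factors and
transporting the labels, we can make all their links preserve labels. By $(*)$,
a closed relation between two of them that contains $01$ and $10$ is full.
Apply Lemma~\ref{r:absorb} with the $A_i$ the sets underlying these factors,
first with the $B_i$ their classes $0$ and then with the $B_i$ their classes
$1$. This gives $f_1$ and $f_2$, acting on all of them as $\min$ and $\max$. On
swap factors they are projections automatically.

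\paragraph{The ternary operation.}
No closed binary relation between swap factors has exactly three tuples.
Otherwise we could label the two factors so that it is $\{01,10,11\}$. Then
$(*)$, composed with a swap, gives a link that preserves labels. So
$\{01,10,11\}$ is closed on a single free factor, contradicting tameness.

Let $R$ be the closed relation whose tuples are the value tables of the members
of $\C^{(3)}$ on all free swap factors. We must show that $R$ contains the
table $t$ of the arithmetical operation. This operation preserves full
relations and relations with at most two tuples. Hence it preserves each binary
projection of $R$, and applying it to the tables of $\pr_1,\pr_2,\pr_3$ shows
that $t$ agrees with a tuple of $R$ on any two coordinates.

Suppose that $t\notin R$. As in Baker and Pixley's argument~\cite{bp}, project
$R$ onto a minimal set of coordinates on which no tuple agrees with $t$. There
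are at least three of them. Relabel each coordinate so that $t$ becomes the
zero vector. The projection misses the zero vector and, by minimality, contains
all unit vectors. These are the minimisers of the sum of labels, so they form a
closed relation. Its projection onto two coordinates is $\{00,01,10\}$, which
has exactly three tuples, a contradiction. \qed

\subsection{Proof of Lemma~\ref{r:ordered}}\label{s:r:ordered}
Each of $P$ and $Q$ is free if it is closed. The hypothesis is unchanged when
we exchange $a$ with $b$ and $\nu$ with $\nu'$, so there are two cases.

\paragraph{Case 1: $P$ and $Q$ are swap pairs.}
Let $R$ be the closed relation generated by $(a,b)$ and $(b,a)$. We claim that
$(c,c)\in R$. The row $R(c)$ is non-empty, since $\{a,b\}$ is not closed, and
it is itself closed. So if it misses $c$, we may assume by symmetry that
$R(c)=\{a\}$. Choose $\lambda>0$ so that $\lambda\nu'(x)+\nu'(y)$ has the same
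value at $(a,b)$ and at $(c,a)$. These two tuples are then its only minimisers
over $R\cap(P\times D)$. Projecting onto the second coordinate shows that
$\{a,b\}$ is closed, a contradiction.

Thus some $h\in\C^{(2)}$ has $h(a,b)=h(b,a)=c$. After replacing $h$ by
$h(h(x,y),h(y,x))$ it equals $\pr_1$ on $P$ and on $Q$. By
Lemma~\ref{r:factors} some $m\in\C$ is arithmetical on $P$ and on $Q$. Following
\cite[Lemma~42(1)]{upp14}, write $w=h(x,z)$ and put
\[
m'(x,y,z)=m\bigl(m(x,h(y,x),w),\;w,\;m(w,h(y,z),z)\bigr).
\]
On $P$ and on $Q$ this equals $m$. For $\{x,y\}=\{a,b\}$ we have
$m'(x,y,y)=m(x,c,c)$, $m'(x,y,x)=m(x,x,x)$ and $m'(y,y,x)=m(c,c,x)$, all of
which equal $x$. So $m'$ is arithmetical on $D$, and it is conservative because
$|D|=3$. Hence G1 holds with $\mathcal A=\emptyset$ and $f_1=f_2=\pr_1$.

\paragraph{Case 2: $Q$ is not a swap pair.}
In other words, $\{(b,c),(c,b)\}$ is not closed. We first show that $P$, if it
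is closed, is absorbing for a member of $\C^{(2)}$. Otherwise
Lemma~\ref{r:absorb} gives a closed relation $S$ that misses $P^2$ and contains
tuples $(u,b)$ and $(b,v)$ with $u,v\in P$. Choose $u$ and $v$ with $\nu(u)$
and $\nu(v)$ least, and choose $\lambda>0$ so that $\lambda\nu(x)+\nu(y)$ has
the same value at these two tuples. They are then its only minimisers over $S$.
So $\{u,b\}$ and $\{b,v\}$ are closed, which forces $u=v=c$ and makes $Q$ a
swap pair, a contradiction.

Consequently, if $\{b\}$ is absorbing for a member of $\C^{(2)}$, then
Lemmas~\ref{r:getsl} and~\ref{r:getpair} give G2 or G1. If it is not, then
Lemma~\ref{r:absorb} gives a closed relation $S$ that has $b$ in both
projections but misses $(b,b)$. Minimise $\lambda\nu'(x)+\nu'(y)$ over $S$. For
large $\lambda$ there is a unique minimiser, and it has $x=b$; for small
$\lambda>0$ there is a unique minimiser, and it has $y=b$. Let $Z$ be the set
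of minimisers for the largest $\lambda$ at which there is a tie. (This is a
\emph{cross} in the sense of~\cite[Lemma~24]{upp14}.) Then $Z$ is closed, and
it is the graph of a partial map that is defined at $b$ and at some other
element and that strictly reverses the order $a<c<b$. Neither projection of $Z$
is $\{a,b\}$, and $Z\ne\{(b,c),(c,b)\}$. Hence
\[
Z=\{(b,a),(c,c)\}\qquad\text{or}\qquad Z=\{(b,a),(c,c),(a,b)\}.
\]

Let $R$ be the closed relation generated by $(b,c)$ and $(c,b)$; it is
symmetric. It contains $(b,b)$, since otherwise the two generators would be the
only minimisers of $\nu'(x)+\nu'(y)$ over $R$. It also contains $(c,c)$. If $Q$
is closed, this follows from tameness. If $Q$ is not closed, then $Z$ has three
tuples, and the closed row $R(b)\supseteq Q$ equals $D$. So $R\cap Z$ contains
$(a,b)$ and $(b,a)$. Its first projection cannot be $\{a,b\}$, so it contains
$(c,c)$.

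Thus some $g\in\C^{(2)}$ has $g(b,c)=g(c,b)=c$. Applying $g$ to the tuples
$(b,a)$ and $(c,c)$ of $Z$, in both orders, gives $g(a,c)=g(c,a)=c$. So $\{c\}$
is absorbing for $g$. As $\{a,b\}$ is not closed, Lemma~\ref{r:getsl} gives G2.
\qed

\subsection{Proof of Lemma~\ref{r:exceptional}}\label{s:r:exceptional}
The pair $P$ is closed, being the set of minimisers of $\chi$, and the roles of
$a$ and $c$ are symmetric. Let $f_1,f_2,m$ be given by Lemma~\ref{r:factors}.

\paragraph{Step 1.} One of the following holds.
\begin{itemize}
\item[(L)] $\{b\}$ is absorbing for some $g\in\C^{(2)}$, and $P$ is absorbing
for some $h\in\C^{(2)}$.
\item[(X)] $\{P,\{b\}\}$ is a free swap factor.
\end{itemize}
Indeed, if (L) fails, then Lemma~\ref{r:absorb} gives a closed relation whose
image under $\chi$ contains $01$ and $10$ but misses $11$ or $00$. Optimising
$\chi(x)+\chi(y)$ over it gives a closed relation
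$(U\times\{b\})\cup(\{b\}\times V)$ with non-empty $U,V\subseteq P$. Its
projections are closed, so $U=V=P$. Its composition with itself is the
equivalence relation with classes $P$ and $\{b\}$, and (X) follows.

\paragraph{Step 2.} Either G1 or G2 holds, or some $q\in\C^{(2)}$ satisfies
$\chi(q(x,y))=\chi(x)$ for all $x,y\in D$ and one of the following.
\begin{itemize}
\item[(i)] $q(x,y)=y$ on $P$.
\item[(ii)] $q(a,c)=q(c,a)=a$, and $\rho(a)\le\rho(c)$ for all costs $\rho$
that are finite on $P$.
\end{itemize}

Suppose first that $P$ is not free, say $\rho(a)\le\rho(c)$ for all costs that
are finite on $P$. Proposition~\ref{r:shrink}, with $(s_1,s_2)=(c,a)$, gives a
distribution $\sigma$ and a fractional polymorphism $\omega_0$ in whose support
every operation maps $(c,a)$ to $a$. Here~\eqref{e:fpol} says that
$\sum_q\sigma(q)\rho(q(x,y))\le\rho(x)$ for every finite cost $\rho$. Taking
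$\rho=\chi$ and $\rho=1-\chi$ shows that each $q$ in the support of $\sigma$
has $\chi(q(x,y))=\chi(x)$. It satisfies (i) or (ii) according to the value of
$q(a,c)$.

Now let $P$ be free. Under (L), Lemmas~\ref{r:getsl} and~\ref{r:getpair} give
G2 or G1, so assume (X). If $P$ is not a swap pair, then $f_1$ and $f_2$ are
the two semilattice operations on $P$, and we may assume that both act as
$\pr_1$ on $\{P,\{b\}\}$. Then $q(x,y)=f_1(f_2(x,y),y)$ is as in (i).

If $P$ is a swap pair, then $m$ is arithmetical on both $P$ and $\{P,\{b\}\}$.
Put
\begin{align*}
m_1(x,y,z)&=m(m(x,y,z),\,m(x,y,y),\,x),\\
m_2(x,y,z)&=m_1(m_1(x,y,z),\,m_1(y,y,z),\,z),\\
m_3(x,y,z)&=m_2(m_2(x,y,z),\,m_2(x,y,x),\,x).
\end{align*}
Each of these acts as $m$ on the two factors. For $x\in P$, with $u$ denoting
some element of $P$ in each equation, we find in turn
\begin{align*}
m_1(x,b,b)&=m(u,u,x)=x,\\
m_2(x,b,b)&=m_1(x,b,b)=x, & m_2(b,b,x)&=m_1(u,u,x)=x,\\
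m_3(x,b,b)&=m_2(x,u,x)=x, & m_3(b,b,x)&=m_2(x,b,b)=x,\\
m_3(x,b,x)&=m_2(u,u,x)=x.
\end{align*}
The remaining identities $m_3(b,x,x)=m_3(b,x,b)=m_3(x,x,b)=b$ follow from the
action on $\{P,\{b\}\}$. So $m_3$ is arithmetical on $D$, and G1 holds with
$\mathcal A=\emptyset$.

\paragraph{Step 3.} We use $q$ to make every operation preserve a pair
$\{e,b\}$. In case (i) replace $q$ by $q(q(x,y),y)$. The map
$q(\cdot,b):P\to P$ is then a square, so it has a fixed point $e$. In case (ii)
replace $q$ by $q(q(x,y),x)$ and let $e=a$. The properties from Step~2 persist,
and now
\begin{equation}\label{e:q}
q(e,b)=e\qquad\text{and}\qquad q(x,e)=e\quad\text{for }x\in P.
\end{equation}
For $t\in\C^{(n)}$ define $t^*\in\C^{(n)}$ by
\[
u_0=t(z),\qquad u_i=q(u_{i-1},z_i),\qquad
t^*(z)=t\bigl(q(u_n,z_1),\dots,q(u_n,z_n)\bigr).
\]
This operation has three properties.
\begin{enumerate}
\item $\chi(t^*(z))=\chi(t(z))$ for all $z$. Indeed, all the $q(u_n,z_i)$ lie
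in $P$ if $t(z)\in P$, and all equal $b$ otherwise.
\item $t^*$ preserves $\{e,b\}$. Indeed, if $z\in\{e,b\}^n$ and $t(z)\in P$,
then some $z_i$ is $e$. By~\eqref{e:q} we get $u_i=\dots=u_n=e$ and $t^*(z)=e$.
\item On $P^n$ we have $t^*=t$ in case (i). In case (ii) we have $t^*(z)=a$ for
all $z\in P^n$ other than $(c,\dots,c)$.
\end{enumerate}

Let $\nu\in\Delta$. Its domain is closed, so it is $D$, $P$, or a set with at
most one element. In the first case $\nu(a)=\nu(c)$. Properties 1 and 3 and
idempotence therefore give $\nu(t^*(z))\le\nu(t(z))$ for all
$z\in(\dom\nu)^n$. Together with property 2, this shows that replacing each $t$
by $t^*$ turns a fractional polymorphism of $(\Gamma,\Delta)$ into one of
$(\Gamma\cup\{\{e,b\}\},\Delta)$. Hence the support clone $\C^*\subseteq\C$ of
the larger language contains every $t^*$.

\paragraph{Step 4.} The larger language is tame. Let $F$ be a factor of $\C^*$.
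If $a$ and $c$ do not lie in different classes of $F$, then the classes are
$\{b\}$ and a subset of $P$. By Step~1 and property 1, either $g^*$ and $h^*$
are the two semilattice operations on $F$, or $m^*$ is arithmetical on $F$. In
both cases $F$ is not trivial, and $\{01,10,11\}$ is not preserved under either
labelling.

If $a$ and $c$ lie in different classes, then $\C^*$ acts on $F$ as it does on
$P$, and $P$ is free if $F$ is. So it suffices to consider $F=P$. By
property 3, in case (i) the clones $\C^*$ and $\C$ have the same restrictions
to $P$, and in case (ii) the operation $q^*$ is a semilattice operation on $P$.
So $P$ is not trivial. If $P$ was free in the original language, then we are in
case (i), and tameness on $P$ is inherited. If it was not, then by property 3
the fractional polymorphism obtained from $\omega_0$ still maps $(c,a)$ to $a$
with probability one. By~\eqref{e:fpol}, every cost of the larger language that
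is finite on $P$ satisfies $\rho(a)\le\rho(c)$, so $P$ is still not free. \qed

\begin{thebibliography}{99}
\small

\bibitem{bp}
K.~A. Baker and A.~F. Pixley.
Polynomial interpolation and the Chinese remainder theorem for algebraic
systems. \emph{Math. Z.} 143, 1975.

\bibitem{bk}
L.~Barto and A.~Kazda.
Deciding absorption. \emph{Internat. J. Algebra Comput.} 26, 2016.
arXiv:1512.07009.

\bibitem{bulatov3}
A.~A. Bulatov.
A dichotomy theorem for constraint satisfaction problems on a 3-element set.
\emph{J. ACM} 53(1), 2006.

\bibitem{bulatov17}
A.~A. Bulatov.
A dichotomy theorem for nonuniform CSPs. In \emph{FOCS}, 2017.

\bibitem{bjk}
A.~Bulatov, P.~Jeavons and A.~Krokhin.
Classifying the complexity of constraints using finite algebras.
\emph{SIAM J. Comput.} 34(3), 2005.

\bibitem{fz}
P.~Fulla and S.~\Zivny.
A Galois connection for weighted (relational) clones of infinite size.
\emph{ACM Trans. Comput. Theory} 8(3), 2016.

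\bibitem{gutin}
G.~Gutin, A.~Rafiey, A.~Yeo and M.~Tso.
Level of repair analysis and minimum cost homomorphisms of graphs.
\emph{Discrete Appl. Math.} 154(6), 2006.

\bibitem{hkp}
A.~Huber, A.~Krokhin and R.~Powell.
Skew bisubmodularity and valued CSPs. \emph{SIAM J. Comput.} 43(3), 2014.

\bibitem{jcg}
P.~Jeavons, D.~Cohen and M.~Gyssens.
How to determine the expressive power of constraints.
\emph{Constraints} 4(2), 1999.

\bibitem{kkr}
V.~Kolmogorov, A.~Krokhin and M.~Rol\'{\i}nek.
The complexity of general-valued CSPs. \emph{SIAM J. Comput.} 46(3), 2017.
arXiv:1502.07327.

\bibitem{ko}
M.~Kozik and J.~Ochremiak.
Algebraic properties of valued constraint satisfaction problem.
In \emph{ICALP}, 2015. arXiv:1403.0476.

\bibitem{schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{tak1}
R.~Takhanov.
A dichotomy theorem for the general minimum cost homomorphism problem.
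In \emph{STACS}, 2010. arXiv:0708.3226.

\bibitem{tak2}
R.~Takhanov.
Extensions of the minimum cost homomorphism problem.
In \emph{COCOON}, 2010. arXiv:1210.2260.

\bibitem{tz12}
J.~Thapper and S.~\Zivny.
The power of linear programming for valued CSPs. In \emph{FOCS}, 2012.

\bibitem{tz16}
J.~Thapper and S.~\Zivny.
The complexity of finite-valued CSPs. \emph{J. ACM} 63(4), 2016.
arXiv:1210.2987.

\bibitem{tz17}
J.~Thapper and S.~\Zivny.
The power of Sherali--Adams relaxations for general-valued CSPs.
\emph{SIAM J. Comput.} 46(4), 2017. arXiv:1606.02577.

\bibitem{upp13}
H.~Uppman.
Three-element Min-Sol and conservative Min-Cost-Hom.
In \emph{ICALP}, 2013. arXiv:1301.0027.

\bibitem{upp14}
H.~Uppman.
Computational complexity of the minimum cost homomorphism problem on
three-element domains. arXiv:1308.1394, 2013. Conference version in
\emph{STACS}, LIPIcs 25, pages 651--662, 2014.

\bibitem{zhuk}
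D.~Zhuk.
A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67(5), 2020.

\end{thebibliography}
\end{document}
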